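\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B^n}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}

\title[Jet extension by integration along segments]
{Jet extension of symmetric differentials by integration along segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A36; Secondary 32A05, 32N99, 32Q05.}
\keywords{ball quotients, symmetric differentials, weighted Bergman spaces, jet extension}

\begin{document}

\begin{abstract}
Let $\Sigma=\B/\Gamma$ be a compact ball quotient and let $\Omega=(\B\times\B)/\Gamma$,
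with $\Gamma$ acting diagonally. Lee and Seo proved that the symmetric differentials of
$\Sigma$ extend to weighted $L^2$ holomorphic functions on $\Omega$, and that the
extensions span a dense subspace. We give a short proof, valid in every degree, in which
no $\bar\partial$-equation is solved. The extension is an average over the straight
segment from $z$ to $w$, and it grows at most logarithmically. Density follows from the
invariance of Haar measure and Bessel's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B\subset\C^n$ be the unit ball, $G$ its automorphism group, and $\Gamma\subset G$
a torsion-free discrete subgroup. Put $\Sigma=\B/\Gamma$ and
$\Omega=(\B\times\B)/\Gamma$, where $\gamma(z,w)=(\gamma z,\gamma w)$. The image
$D\subset\Omega$ of the diagonal is a copy of $\Sigma$ with normal bundle $T_\Sigma$.
A symmetric differential $\psi\in H^0(\Sigma,S^NT^*_\Sigma)$ is therefore a jet of order
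$N$ along $D$. One may ask whether this jet comes from a holomorphic function of slow
growth on $\Omega$, and whether such functions approximate all the others.

For compact $\Sigma$ both answers are affirmative. This is due to Adachi \cite{Adachi}
when $n=1$ and to Lee and Seo \cite{LS1} in general. The 2020 preprint version of
\cite{LS1} treats the degrees $N\ge n+2$; for the statement in all degrees see
\cite[Theorem~1.1]{LS2} and the introduction of \cite{LS3}. All proofs known to us build
the extension one Taylor coefficient at a time, from an infinite system of
$\bar\partial$-equations on $\Sigma$. Commutation identities for the Laplacian give the
norms of the minimal solutions. One then shows that the resulting series converges and
that its sum is holomorphic, and density is obtained with spectral projections.

The purpose of this note is to prove the theorem directly. We identify functions on
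$\Omega$ with $\Gamma$-invariant functions on $\B\times\B$. For $N\geq0$, let $\cO_N$ be
the space of $f\in\cO(\Omega)$ such that locally $f(z,w)=O(|w-z|^N)$. The weighted Bergman
spaces $A^2_\alpha(\Omega)$ are recalled in Section~\ref{prelim}, and the linear map $\Phi$
in the next two statements is defined in \eqref{Phi}.

\begin{theorem}\label{jets}
Let $\Gamma\subset G$ be torsion-free and discrete, and let $N\ge0$. The Taylor term of
order $N$ along $D$ defines a linear map
\[
\Psi_N\colon\cO_N\to H^0(\Sigma,S^NT^*_\Sigma)
\]
with kernel $\cO_{N+1}$. For every $\psi\in H^0(\Sigma,S^NT^*_\Sigma)$ we have
$\Phi(\psi)\in\cO_N$ and $\Psi_N(\Phi(\psi))=\psi$.
\end{theorem}

\begin{theorem}[Adachi for $n=1$; Lee--Seo]\label{main}
Suppose moreover that $\Sigma$ is compact. Then $\Phi$ is an injective linear map
\[
\Phi\colon\bigoplus_{N=0}^\infty H^0(\Sigma,S^NT^*_\Sigma)\to
\bigcap_{\alpha>-1}A^2_\alpha(\Omega)
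\]
whose image is dense in $\cO(\Omega)$ for the compact open topology. More precisely, for
each $k\ge0$, every $f\in\cO_k$ has a unique locally uniformly convergent expansion
\[
f=\sum_{N=k}^\infty\Phi(\psi_N),\qquad \psi_N\in H^0(\Sigma,S^NT^*_\Sigma).
\]
In particular, the image of $\bigoplus_{N\ge k}H^0(\Sigma,S^NT^*_\Sigma)$ is dense in
$\cO_k$.
\end{theorem}

The first assertion of Theorem~\ref{jets} is \cite[Theorem~1.1]{LS1}, and the case
$k=n+2$ of Theorem~\ref{main} gives \cite[Theorem~1.3]{LS1}. (The space in which density
is asserted there is written $\cO(\Omega)/\mathcal I_D^{n+1}$. As its proof shows, the
symbol stands for the subspace $\cO_{n+2}$.)

To define $\Phi$, regard $\psi\in H^0(\Sigma,S^NT^*_\Sigma)$ as a holomorphic function
$\psi(x,v)$ on $\B\times\C^n$, homogeneous of degree $N$ in the tangent vector $v$. For
$N\ge1$ set
\begin{equation}\label{Phi}
\Phi(\psi)(z,w):=\int_0^1\psi\bigl(z+s(w-z),\,w-z\bigr)\,d\mu_N(s),
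\end{equation}
where $\mu_N$ is the probability measure $s^{N-1}(1-s)^{N-1}ds/B(N,N)$ and $B$ is the beta
function. For $N=0$ set $\Phi(\psi)(z,w):=\psi(z)$. Since the ball is convex,
$\Phi(\psi)$ is defined and holomorphic on all of $\B\times\B$.

For $n=1$, \eqref{Phi} is the formula of Adachi \cite{Adachi}, who established it for the
operator that he had constructed by the $\bar\partial$-method. Up to a constant, it is also
the weight zero case of the holographic operator of Kobayashi and Pevzner
\cite[Section~2.3]{KP}, who prove its $SL(2,\mathbb R)$-equivariance; see \cite{Nakahama}
for domains of tube type. For arbitrary $n$, Lee and Seo \cite{LS3} extract from their
recursion the Taylor series of $\Phi(\psi)(0,\cdot)$, in which the moments of $\mu_N$
appear. For $N\ge n+1$ they convert it into an integral over the whole ball.

Here the formula is the starting point, and three facts about it give the theorems. It
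commutes with $G$, because automorphisms of the ball are projective
(Lemma~\ref{equivariance}). It is bounded by a multiple of the hyperbolic distance from
$z$ to $w$ (Lemma~\ref{growth}). Finally, $\Phi(\psi)$ is orthogonal to $\cO_{N+1}$
(Lemma~\ref{orthogonal}). The idea of deducing density from such an orthogonality is taken
from \cite{Adachi,LS1}. In place of their spectral argument we lift to
$\Gamma\backslash G$, as is customary for automorphic forms \cite{GGP}, and average over a
circle. No result of the papers just mentioned is used in the proofs of the two theorems.
Section~\ref{complements}, which is not needed for these proofs, recovers the exact norms
and the Liouville property, and checks that $\Phi$ is the map of Lee and Seo.

Throughout, $\lambda$ is Lebesgue measure, $z\cdot\bar w=\sum_jz_j\bar w_j$, and $Jg$ is
the complex Jacobian determinant of $g$.

\section{Preliminaries}\label{prelim}

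We use the following standard facts about the ball; see \cite[Chapters~2 and~3]{Rudin} and
\cite[Chapter~1]{Zhu}. The group $G=PU(n,1)$ acts transitively on $\B$, and the stabilizer
of $0$ is $U(n)$. Each $g\in G$ has the form $g=L/\ell$, where $L\colon\C^n\to\C^n$ and
$\ell\colon\C^n\to\C$ are complex affine and $\ell$ has no zero in $\B$. The Bergman kernel
$K(z,w)=(1-z\cdot\bar w)^{-n-1}$ satisfies
\begin{equation}\label{kernel}
K(gz,gw)\,Jg(z)\,\overline{Jg(w)}=K(z,w).
\end{equation}
The function $\delta$ and the metric $|\cdot|_x$ given by
\[
\delta(z,w)=\frac{(1-|z|^2)(1-|w|^2)}{|1-z\cdot\bar w|^2},\qquad
|v|_x^2=\frac{|v|^2}{1-|x|^2}+\frac{|v\cdot\bar x|^2}{(1-|x|^2)^2}
\]
are $G$-invariant. If $x$ is a multiple of $v$, then $|v|_x=|v|/(1-|x|^2)$.

For a function $\psi$ on $\B\times\C^n$ put $(g^*\psi)(x,v):=\psi(gx,dg_xv)$. The space
$H^0(\Sigma,S^NT^*_\Sigma)$ consists of the holomorphic $\psi$ which are homogeneous of
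degree $N$ in $v$ and satisfy $\gamma^*\psi=\psi$ for all $\gamma\in\Gamma$.

A function $f\in\cO(\Omega)$ lies in $\cO_N$ if and only if, for every $x\in\B$, the Taylor
series of $v\mapsto f(x,x+v)$ has no term of degree less than $N$. Hence $\cO_N$ is closed
under locally uniform convergence, and $\bigcap_N\cO_N=\{0\}$.

As in \cite{LS1}, we give $\Omega$ the volume form $dV=|K(w,z)|^2d\lambda_z\,d\lambda_w$
and put
\[
A^2_\alpha(\Omega)=\Bigl\{f\in\cO(\Omega):\int_\Omega|f|^2\delta^\alpha\,dV<\infty\Bigr\},
\qquad\alpha>-1.
\]

Now let $\Sigma$ be compact, so that $X:=\Gamma\backslash G$ is compact. The simple Lie
group $G$ is unimodular. Its Haar measure therefore induces a finite measure $dg$ on $X$
which is invariant under all right translations $g\mapsto gh$. We normalize the Haar measure
so that its image under $g\mapsto g0$ is the invariant measure $K(z,z)\,d\lambda_z$ on $\B$.
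For $0<r\le1$ let $\Omega_r:=\{\delta>1-r^2\}\subset\Omega$. Then $\Omega_1=\Omega$, and the
sets $\Omega_r$ with $r<1$ are relatively compact and exhaust $\Omega$.

\begin{lemma}\label{integration}
If $F\delta^\alpha$ is nonnegative and measurable, or integrable, on $\Omega_r$, then
\[
\int_{\Omega_r}F\,\delta^\alpha\,dV
=\int_{|t|<r}\Bigl(\int_XF(g0,gt)\,dg\Bigr)(1-|t|^2)^\alpha\,d\lambda_t .
\]
\end{lemma}

\begin{proof}
Fix $z$, take any $g\in G$ with $g0=z$, and substitute $w=gt$. Then
$\delta(z,w)=1-|t|^2$. Since $K(t,0)=1$, two applications of \eqref{kernel} give
\[
|K(w,z)|^2d\lambda_w=|Jg(0)|^{-2}d\lambda_t=K(z,z)\,d\lambda_t.
\]
So the integral in $w$ equals $K(z,z)\int_{|t|<r}F(g0,gt)(1-|t|^2)^\alpha d\lambda_t$.
Integrate in $z$ over a fundamental domain of $\Gamma$, and use the normalization of $dg$
and Fubini's theorem.
\end{proof}

\section{An averaging identity on $\Gamma\backslash G$}

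The following identity takes the place of the Hodge theory in \cite{Adachi,LS1}.

\begin{proposition}\label{average}
Let $\Sigma$ be compact, $N\ge0$, $\psi\in H^0(\Sigma,S^NT^*_\Sigma)$ and $f\in\cO_{N+1}$.
Then for all $z,w,x\in\B$ and $v\in\C^n$,
\[
I(z,w,x,v):=\int_Xf(gz,gw)\,\overline{(g^*\psi)(x,v)}\,dg=0.
\]
\end{proposition}

\begin{proof}
The integrand is unchanged by $g\mapsto\gamma g$ for $\gamma\in\Gamma$, so it is a
continuous function on $X$. The substitution $g\mapsto gh$ gives
\[
I(z,w,x,v)=I(hz,hw,hx,dh_xv)\qquad(h\in G).
\]
We may therefore assume that $x=0$. Apply the same identity to the rotations
$h=e^{i\theta}\,\mathrm{id}$ and average over $\theta$. Since $g^*\psi$ is homogeneous of
degree $N$ in $v$, we obtain
\[
I(z,w,0,v)=\int_X\Bigl(\int_0^{2\pi}
f\bigl(g(e^{i\theta}z),g(e^{i\theta}w)\bigr)e^{-iN\theta}\,\frac{d\theta}{2\pi}\Bigr)
\overline{(g^*\psi)(0,v)}\,dg .
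\]
The inner integral is the $N$-th Taylor coefficient at $0$ of the function
$\zeta\mapsto f(g(\zeta z),g(\zeta w))$, which is holomorphic near the closed unit disc.
This function is $O(|\zeta|^{N+1})$, because $f\in\cO_{N+1}$ and
$g(\zeta w)-g(\zeta z)=O(|\zeta|)$. Hence the coefficient is zero.
\end{proof}

\section{Construction of holomorphic functions on $\Omega$}

\subsection{Equivariance}

Formula \eqref{Phi} makes sense for any holomorphic $\psi$ on $\B\times\C^n$ which is
homogeneous of degree $N$ in $v$, whether or not it is $\Gamma$-invariant.

\begin{lemma}\label{equivariance}
For every such $\psi$ and every $g\in G$,
\begin{equation}\label{equiv}
\Phi(g^*\psi)(z,w)=\Phi(\psi)(gz,gw).
\end{equation}
\end{lemma}

\begin{proof}
The case $N=0$ is clear, so let $N\ge1$. Parametrize the segment from $z$ to $w$ by
\[
c_{z,w}(\tau)=\frac{z+e^\tau w}{1+e^\tau},\qquad\tau\in\mathbb R.
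\]
With $s=e^\tau/(1+e^\tau)$ we have $ds=s(1-s)\,d\tau$ and $c_{z,w}'=s(1-s)(w-z)$. By
homogeneity,
\begin{equation}\label{line}
B(N,N)\,\Phi(\psi)(z,w)=\int_{\mathbb R}\psi\bigl(c_{z,w}(\tau),c_{z,w}'(\tau)\bigr)\,d\tau .
\end{equation}
Replacing $\psi$ by $g^*\psi$ in this integral amounts to replacing $c_{z,w}$ by
$g\circ c_{z,w}$. Write $g=L/\ell$ and $q=\ell(w)/\ell(z)$. As $L$ and $\ell$ are affine,
\[
g\bigl(c_{z,w}(\tau)\bigr)=\frac{L(z)+e^\tau L(w)}{\ell(z)+e^\tau\ell(w)}
=\frac{gz+qe^\tau\,gw}{1+qe^\tau}.
\]
If $q$ is real and positive, this is $c_{gz,gw}(\tau+\log q)$, and \eqref{equiv} follows
from \eqref{line} by translating $\tau$.

In general, replace $w$ by $z+\zeta(w-z)$. This point lies in $\B$ for $\zeta$ in a convex
open subset of $\C$ containing $0$ and $1$, and there both sides of \eqref{equiv} are
holomorphic in $\zeta$. The number $q$ becomes $1+\zeta(q-1)$, which is real and positive
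for $\zeta$ on some line segment through $0$. By the identity theorem the two sides agree
at $\zeta=1$.
\end{proof}

In particular, for $N\ge1$, $g\in G$ and $t\in\B$,
\begin{equation}\label{radial}
\Phi(\psi)(g0,gt)=\int_0^1(g^*\psi)(st,t)\,d\mu_N(s).
\end{equation}

\subsection{Jets along the diagonal}

\begin{proof}[Proof of Theorem~\ref{jets}]
For $f\in\cO_N$ define
\[
\Psi_N(f)(x,v):=\lim_{\varepsilon\to0}\varepsilon^{-N}f(x,x+\varepsilon v).
\]
This is the term of degree $N$ in the Taylor series of $v\mapsto f(x,x+v)$. It is
holomorphic in $(x,v)$, and it vanishes identically if and only if $f\in\cO_{N+1}$. It is
$\Gamma$-invariant because
\[
f(x,x+\varepsilon v)=f\bigl(\gamma x,\ \gamma x+\varepsilon\,d\gamma_xv+O(\varepsilon^2)\bigr)
\qquad(\gamma\in\Gamma).
\]

If $\psi\in H^0(\Sigma,S^NT^*_\Sigma)$, then $\Phi(\psi)$ is $\Gamma$-invariant by
Lemma~\ref{equivariance}, so $\Phi(\psi)\in\cO(\Omega)$. For $N\ge1$,
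\[
\Phi(\psi)(x,x+\varepsilon v)=\varepsilon^N\int_0^1\psi(x+s\varepsilon v,v)\,d\mu_N(s)
=\varepsilon^N\psi(x,v)+O(\varepsilon^{N+1}).
\]
Thus $\Phi(\psi)\in\cO_N$ and $\Psi_N(\Phi(\psi))=\psi$. For $N=0$ this holds by definition.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

From now on $\Sigma$ is compact.

\begin{lemma}\label{growth}
If $\psi\in H^0(\Sigma,S^NT^*_\Sigma)$, then $\Phi(\psi)\in A^2_\alpha(\Omega)$ for every
$\alpha>-1$.
\end{lemma}

\begin{proof}
For $N=0$ the function $\Phi(\psi)$ is constant, and Lemma~\ref{integration} applies. Let
$N\ge1$. By compactness of $\Sigma$ there is a constant $M$ with
$|\psi(x,v)|\le M|v|_x^N$. Every $g^*\psi$ satisfies the same bound, since $g$ is an
isometry. From \eqref{radial} we get
\begin{align*}
|\Phi(\psi)(g0,gt)|
&\le\frac{M}{B(N,N)}\int_0^1\Bigl(\frac{s(1-s)|t|}{1-s^2|t|^2}\Bigr)^{N-1}
\frac{|t|\,ds}{1-s^2|t|^2}\\
&\le\frac{M}{2B(N,N)}\log\frac{1+|t|}{1-|t|},
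\end{align*}
because $1-s\le1-s^2|t|^2$. The square of the logarithm is integrable against
$(1-|t|^2)^\alpha d\lambda_t$ for $\alpha>-1$, so Lemma~\ref{integration} gives the claim.
\end{proof}

\begin{lemma}\label{orthogonal}
If $\psi\in H^0(\Sigma,S^NT^*_\Sigma)$ and $f\in\cO_{N+1}$, then
\begin{equation}\label{orth}
\int_Xf(g0,gt)\,\overline{\Phi(\psi)(g0,gt')}\,dg=0\qquad(t,t'\in\B).
\end{equation}
Consequently $f$ and $\Phi(\psi)$ are orthogonal in $L^2(\Omega_r,dV)$ for every $r<1$.
\end{lemma}

\begin{proof}
By \eqref{radial} the integral equals $\int_0^1I(0,t,st',t')\,d\mu_N(s)$ if $N\ge1$, and
it equals $I(0,t,0,0)$ if $N=0$. Both vanish by Proposition~\ref{average}. For the last
assertion take $t'=t$ and apply Lemma~\ref{integration} with $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{growth}, $\Phi$ takes its values in $\bigcap_{\alpha>-1}A^2_\alpha(\Omega)$.
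Suppose that a finite or locally uniformly convergent sum $\sum_{N\ge m}\Phi(\psi_N)$ is
zero. The terms with $N>m$ add up to an element of $\cO_{m+1}$, so applying $\Psi_m$ gives
$\psi_m=0$. By induction all $\psi_N$ vanish. This proves that $\Phi$ is injective and that
expansions are unique.

Let $f\in\cO_k$. Starting from $f_k:=f$, define
\[
\psi_N:=\Psi_N(f_N),\qquad f_{N+1}:=f_N-\Phi(\psi_N)\qquad(N\ge k).
\]
Theorem~\ref{jets} shows inductively that $f_N\in\cO_N$. For every $m\geq k$,
\begin{equation}\label{finite}
f=\Phi(\psi_k)+\dots+\Phi(\psi_m)+f_{m+1}.
\end{equation}
Each term to the right of $\Phi(\psi_N)$ lies in $\cO_{N+1}$. By Lemma~\ref{orthogonal},
the terms are therefore pairwise orthogonal in $L^2(\Omega_r,dV)$ for every $r<1$. Hence
\[
\sum_{N\ge k}\|\Phi(\psi_N)\|^2_{L^2(\Omega_r)}\le\|f\|^2_{L^2(\Omega_r)}<\infty,
\]
and the orthogonal series $\sum_{N\ge k}\Phi(\psi_N)$ converges in each $L^2(\Omega_r,dV)$.
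Its terms are holomorphic, so by the mean value inequality it converges locally uniformly
on $\Omega$. By \eqref{finite}, the difference between $f$ and its sum is the locally
uniform limit of the $f_m$. This limit lies in each of the closed subspaces $\cO_N$, and so
it is zero.
\end{proof}

\subsection{Norms and bounded holomorphic functions}\label{complements}

Let $e\in\C^n$ be a unit vector, and for $\psi\in H^0(\Sigma,S^NT^*_\Sigma)$ put
$\|\psi\|_X^2:=\int_X|(g^*\psi)(0,e)|^2dg$. Since $G$ acts transitively on the unit tangent
vectors of $\B$, this is independent of $e$, and it is positive if $\psi\ne0$. We write
$(a)_m=a(a+1)\cdots(a+m-1)$. The coefficients in the next formula were obtained in
\cite{Adachi,LS1} from eigenvalues of the Laplacian.

\begin{proposition}\label{norms}
For $N\ge1$, $\psi\in H^0(\Sigma,S^NT^*_\Sigma)$ and $t\in\B$,
\[
\int_X|\Phi(\psi)(g0,gt)|^2\,dg
=\|\psi\|_X^2\sum_{m=0}^\infty\frac{(N)_m^2}{(2N)_m\,m!}\,|t|^{2N+2m}.
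\]
\end{proposition}

\begin{proof}
Write $t=re$ with $r=|t|$ and $|e|=1$. For $a,b$ in the unit disc let
\[
P(a,b):=\int_X(g^*\psi)(ae,e)\,\overline{(g^*\psi)(be,e)}\,dg .
\]
Since $|e|_{ae}=(1-|a|^2)^{-1}$, right invariance of $dg$ gives
$P(a,a)=\|\psi\|_X^2(1-|a|^2)^{-2N}$. A function holomorphic in $(a,\bar b)$ is determined
by its values on $a=b$, so
\[
P(a,b)=\|\psi\|_X^2(1-a\bar b)^{-2N}=\|\psi\|_X^2\sum_{m=0}^\infty\frac{(2N)_m}{m!}(a\bar b)^m.
\]
By \eqref{radial}, the integral to be computed is
$r^{2N}\iint P(sr,s'r)\,d\mu_N(s)\,d\mu_N(s')$. It remains to use
$\int_0^1s^m\,d\mu_N=(N)_m/(2N)_m$.
\end{proof}

The following Liouville property is classical for $n=1$; see the references in
\cite{Adachi}, whose deduction we follow. The preprint version of \cite{LS1} proves it when
$\Sigma$ has no nonzero symmetric differentials of degrees $1,\dots,n+1$.

\begin{corollary}
If $f\in\cO(\Omega)$ and $\sup_{t\in\B}\int_X|f(g0,gt)|^2dg<\infty$, then $f$ is constant.
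In particular, every bounded holomorphic function on $\Omega$ is constant.
\end{corollary}

\begin{proof}
Expand $f=\sum_{N\ge0}\Phi(\psi_N)$. By \eqref{orth} and \eqref{finite},
\[
\int_X|\Phi(\psi_N)(g0,gt)|^2dg\le\int_X|f(g0,gt)|^2dg
\]
for all $N$ and $t$. If $N\ge1$, the coefficients in Proposition~\ref{norms} are asymptotic
to $1/(B(N,N)\,m)$ by Stirling's formula. The left side is then unbounded as $|t|\to1$
unless $\psi_N=0$. Hence $f=\psi_0$, which is a constant.
\end{proof}

\begin{remark}
The map \eqref{Phi} coincides with the one constructed by Lee and Seo. They attach to
$f\in\cO(\Omega)$ the smooth sections $\varphi_k$ of $S^kT^*_\Sigma$ for which
$(g^*\varphi_k)(0,t)$ is the term of degree $k$ in $t\mapsto f(g0,gt)$. They show in
\cite[Section~4.2]{LS1} that $\bar\partial\varphi_k=-(k-1)\mathcal R(\varphi_{k-1})$, where
$\mathcal R$ is their raising operator. Their extension of a differential $\psi$ of degree
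$N$ is the unique solution of this system with $\varphi_k=0$ for $k<N$, $\varphi_N=\psi$,
and $\varphi_k\perp H^0(\Sigma,S^kT^*_\Sigma)$ for $k>N$.

For $f=\Phi(\psi)$ the first two conditions hold by Theorem~\ref{jets}. For the third, let
$\chi\in H^0(\Sigma,S^kT^*_\Sigma)$ with $k>N$, and apply \eqref{orth} to
$\Phi(\chi)\in\cO_{N+1}$. The terms of degree $k$ in $t$ and in $\bar t'$ give
\[
\int_X(g^*\chi)(0,t)\,\overline{(g^*\varphi_k)(0,t')}\,dg=0 .
\]
Putting $t'=t$ and integrating over a sphere centered at $0$ yields $\varphi_k\perp\chi$.
\end{remark}

\end{document}
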